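\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{\textbf{Random Rounding for Nonconvex $l_q$-Analysis with General Frames}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Lin and Li: a signal that is approximately sparse in a general frame can be stably recovered by $l_q$-analysis, $0<q\le1$, from a number of Gaussian measurements whose logarithmic term vanishes as $q\to0$. We control the measurement matrix only on the integer points of an $l_q$ ball, and only up to a factor $\e^{1/q}$. One random rounding then gives the required estimate on the whole null space. No restricted isometry property or block decomposition is used. The argument also halves the exponent of the frame condition number in the logarithmic term, and the new exponent is optimal.

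The same lemmas yield the theorem of Lin and Li on compressed data separation, under a weaker coherence assumption.

\smallskip\noindent{\bf Keywords.} Compressed sensing, Frames, $l_q$-analysis, Random rounding, Data separation.
\end{abstract}

\section{Introduction}
\subsection{Background}
A basic task in compressed sensing is to determine a signal $f\in\R^n$ from the data
$$y=Af,$$
where $A\in\R^{m\times n}$ has far fewer rows than columns. In the analysis model, the prior information is that $D^*f$ is close to an $s$ sparse vector. Here $D\in\R^{n\times d}$ is a frame with bounds $0<\cL\le\cU<\infty$, that is,
$$\cL\|h\|_2^2\le\|D^*h\|_2^2\le\cU\|h\|_2^2\qquad\text{for all }h\in\R^n.$$
For $0<q\le1$, the $l_q$-analysis method estimates $f$ by a solution $\hat f$ of
\begin{equation}
\min_{\tilde f\in\R^n}\|D^*\tilde f\|_q\quad\text{subject to}\quad A\tilde f=y.\tag{$P_q$}
\end{equation}

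For $q=1$, Cand\`es et al.\ \cite{CENR} proved stable recovery with tight frames. Kabanava and Rauhut \cite{KR} showed by Gordon's comparison inequality that $O(\kappa s\log(\e d/s))$ Gaussian measurements suffice for a general frame, where $\kappa=\cU/\cL$. For $q<1$ and $D=I$, Chartrand and Staneva \cite{CS} found that the logarithmic term can be multiplied by $q$. Lin and Li \cite[Theorem 1.1]{LL} established this for all frames. Their theorem states that there are bounded constants $C_1(q),C_2(q)$ such that, for a Gaussian matrix with
\begin{equation}\label{LLm}
m\ge C_1(q)\kappa^{\frac q{2-q}}s+qC_2(q)\kappa^{\frac{2q}{2-q}}s\log(d/s),
\end{equation}
the estimate
$$\|\hat f-f\|_2\le C\,\frac{\|D^*f-(D^*f)_{[s]}\|_q}{s^{1/q-1/2}}$$
holds with probability exceeding $1-1/\binom ds$.

The proof in \cite{LL} starts from a concentration inequality for $\|Ax\|_q^q$, taken from \cite{CS}, whose dependence on $q$ must be tracked carefully. A covering argument turns it into a restricted $q$-isometry property. The coefficients of the error are then sorted and cut into blocks, and the leading blocks are bounded by solving a quadratic inequality. The related work of Zhang et al.\ \cite{ZQGZ} also rests on \cite{CS} and on a restricted $q$-isometry property. We know of no earlier proof for general $q$ and $D$ by a different route.

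\subsection{Main contribution}
We prove the theorem of Lin and Li without these steps, in the following form.

\begin{thm}\label{main}
Let $0<q\le1$ and $s\in\{1,\dots,d\}$. Let $D\in\R^{n\times d}$ be a frame with bounds $\cL,\cU$, and put $\kappa=\cU/\cL$. Let $A\in\R^{m\times n}$ have independent $\mathcal N(0,\sigma^2)$ entries, where $\sigma>0$ and
\begin{equation}\label{m}
m\ge c_q\,\kappa^{\frac q{2-q}}\,s\,\bigl(2+q\log(d/s)\bigr),\qquad c_q=10\cdot68^{\frac2{2-q}}.
\end{equation}
Then, with probability at least $1-\e^{-m/(4q)}>1-1/\binom ds$, for every $f\in\R^n$ and every solution $\hat f$ of $(P_q)$ with $y=Af$,
\begin{equation}\label{err}
\sqrt{\cL}\,\|\hat f-f\|_2\le\|D^*(\hat f-f)\|_2\le\frac{\|D^*f-(D^*f)_{[s]}\|_q}{s^{1/q-1/2}}.
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Since $\kappa\ge1$, this contains \cite[Theorem 1.1]{LL}, with $C_1(q)=2c_q$, $C_2(q)=c_q$ and $C=\cL^{-1/2}$. The constant $c_q$ is bounded on $(0,1]$. We have not optimized it, and it is larger than the numerical constants obtained in the proof in \cite{LL}.
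\item The exponent of $\kappa$ in the logarithmic term is half of that in \eqref{LLm}. Section 4 shows that the exponent in \eqref{m} cannot be lowered.
\end{enumerate}
\end{rem}

The proof uses a condition on $A$ that involves only finitely many vectors. Throughout the paper we write
$$t=\e^{1/q},\qquad Z_k=\{z\in\Z^d:\|z\|_q^q\le2k\}\quad\text{for real }k\ge1.$$

\begin{definition}[Lattice condition]
Let $F\in\R^{n\times d}$. We say that $A$ satisfies the $(F,q)$-lattice condition of order $k$ if
\begin{equation}\label{LC}
t^{-1}\|Fz\|_2\le\|AFz\|_2\le t\,\|Fz\|_2\qquad\text{for all }z\in Z_k.
\end{equation}
\end{definition}

A Gaussian matrix distorts a given vector by more than $t$ with probability at most $2\e^{-m/(2q)}$, and this is the source of the factor $q$ in \eqref{m}. Such a large distortion is harmless, because the recovery argument only involves $t^q=\e$. To pass from $Z_k$ to an arbitrary vector, we round its entries to integers at random. The $l_q$ quasinorm of the vector controls both the size of the rounded vector and the variance of the rounding.

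The ingredients have precedents. Random rounding goes back to Raghavan and Thompson \cite{RT}. Klartag and Livshyts \cite{KL} and Livshyts \cite{Liv} used it to discretize the sphere without appealing to operator norms. The closest argument in sparse recovery is that of Lecu\'e and Mendelson \cite[Theorem B]{LM}, who follow Oliveira \cite{O}. They use Maurey's empirical method to deduce $l_1$ recovery from a lower bound on all sparse vectors and an upper bound on the columns. That a small $q$ compensates for a large Euclidean distortion can be seen in Foucart and Lai \cite{FL}. We count lattice points by the generating function method of \cite{MO,EOR}. What is added here is the observation that rounding to $Z_k$ carries out sparsification and discretization in a single step, for all $q\le1$ and all frames. No result from these papers is assumed below.

\subsection{Compressed data separation}
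In data separation the signal is a sum $f_1+f_2$ of components that are sparse in different frames $D_1,D_2$, and both components are wanted. Let $\mu$ be the largest absolute value of an inner product between a column of $D_1$ and a column of $D_2$. The following by-product of our lemmas is proved in Section 3.

\begin{thm}\label{sep}
Let $0<q\le1$. For $j=1,2$, let $D_j\in\R^{n\times d_j}$ satisfy $D_jD_j^*=I$, and let $s_j\in\{1,\dots,d_j\}$. Put $s=s_1+s_2$ and $d=d_1+d_2$. Let $A\in\R^{m\times n}$ have independent $\mathcal N(0,\sigma^2)$ entries, and assume that
$$4^{\frac2{2-q}}\mu s\le1,\qquad m\ge2c_q\,s\,\bigl(2+q\log(d/s)\bigr).$$
Then, with probability exceeding $1-1/\binom ds$, for all $f_1,f_2\in\R^n$, every minimizer $(\hat f_1,\hat f_2)$ of $\|D_1^*\tilde f_1\|_q^q+\|D_2^*\tilde f_2\|_q^q$ subject to $A(\tilde f_1+\tilde f_2)=A(f_1+f_2)$ satisfies
$$\sum_{j=1}^2\|\hat f_j-f_j\|_2\le\frac{\sqrt2}{s^{1/q-1/2}}\Bigl(\sum_{j=1}^2\|D_j^*f_j-(D_j^*f_j)_{[s_j]}\|_q^q\Bigr)^{1/q}.$$
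\end{thm}

This contains \cite[Theorem 1.5]{LL}, whose coherence hypothesis implies $(5\cdot2^{3q/2})^{2/(2-q)}\mu s<1$.

\subsection{Notation}
We write $\|x\|_q^q=\sum_i|x_i|^q$. For $q\le1$ this quantity obeys the triangle inequality. The vector $x_S$ agrees with $x$ on the index set $S$ and is zero elsewhere, and $x_{[s]}$ is $x_S$ for a set $S$ of $s$ entries of largest modulus. The standard basis vectors are $e_i$, the transpose of $D$ is $D^*$, and logarithms are natural. The canonical dual of a frame $D$ is $D^\dag=(DD^*)^{-1}D$. It satisfies $D^\dag D^*=I$. Since $D^\dag(D^\dag)^*=(DD^*)^{-1}$, its operator norm is at most $\cL^{-1/2}$.

\section{Sparse recovery via $l_q$-analysis}
This section contains the whole proof of Theorem \ref{main}.

\subsection{Recovery based on the lattice condition}
The deterministic half of the argument is the following statement, which is proved in Subsection 2.4.

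\begin{thm}\label{det}
Let $q,s,D,\kappa$ be as in Theorem \ref{main}. Suppose that $A$ satisfies the $(D^\dag,q)$-lattice condition of order
\begin{equation}\label{k}
k=68^{\frac2{2-q}}\kappa^{\frac q{2-q}}s.
\end{equation}
Then \eqref{err} holds for every $f$ and every solution $\hat f$ of $(P_q)$ with $y=Af$.
\end{thm}

\subsection{Gaussian measurements implying the lattice condition}
\begin{lemma}\label{gauss}
Let $F\in\R^{n\times d}$, $s\in\{1,\dots,d\}$ and $k\ge2s$. Let $A\in\R^{m\times n}$ have independent $\mathcal N(0,1/m)$ entries, where $m\ge10k(2+q\log(d/s))$. Then \eqref{LC} fails with probability at most $\e^{-m/(4q)}<1/\binom ds$.
\end{lemma}

\begin{proof}
Put $\lambda=2/q+\log(d/s)$, so that $\lambda q\ge2$ and $m\ge10q\lambda k$.

We first count $Z_k$. For $j\ge1$ we have $j^q\ge1+q\log j$, and hence $\e^{-\lambda j^q}\le\e^{-\lambda}j^{-2}$. Therefore
$$\e^{-2\lambda k}|Z_k|\le\sum_{z\in\Z^d}\e^{-\lambda\|z\|_q^q}
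=\Bigl(1+2\sum_{j\ge1}\e^{-\lambda j^q}\Bigr)^d\le(1+4\e^{-\lambda})^d\le\e^{s},$$
where the last step uses $4d\e^{-\lambda}=4s\e^{-2/q}\le s$. As $s+\log2\le2s\le\lambda k/2$, it follows that
$$2|Z_k|\le\e^{5\lambda k/2}\le\e^{m/(4q)}.$$

Now fix $z\in Z_k$. We may assume that $Fz\ne0$, since otherwise \eqref{LC} is trivial. Then $X=m\|AFz\|_2^2/\|Fz\|_2^2$ is chi-square with $m$ degrees of freedom, so $\E\,\e^{\theta X}=(1-2\theta)^{-m/2}$ for $\theta<1/2$. For $u\in\R$ and $\theta=(1-\e^{-u})/2$, Markov's inequality gives
$$\mathbb P(\theta X\ge\theta m\e^u)\le\exp\Bigl(\frac m2(1+u-\e^u)\Bigr).$$
For $u=2/q$ the event is $\{X\ge mt^2\}$, and $1+u-\e^u\le-u^2/2\le-1/q$. For $u=-2/q$ the event is $\{X\le mt^{-2}\}$, and $1+u-\e^u\le1-2/q\le-1/q$. By the union bound, \eqref{LC} fails with probability at most $2|Z_k|\e^{-m/(2q)}\le\e^{-m/(4q)}$. Finally, $\binom ds\le(\e d/s)^s<\e^{\lambda k}\le\e^{m/(4q)}$.
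\end{proof}

\subsection{Proof of Theorem \ref{main}}
Rescaling $A$ does not change the solutions of $(P_q)$, so we may take $\sigma^2=1/m$. With $k$ as in \eqref{k}, assumption \eqref{m} reads $m\ge10k(2+q\log(d/s))$. Apply Lemma \ref{gauss} with $F=D^\dag$, and then Theorem \ref{det}.\qed

\subsection{Proof of Theorem \ref{det}}
The main step extends the information in \eqref{LC} to the null space of $AF$.

\begin{lemma}[Random rounding]\label{round}
Suppose that the columns of $F$ have Euclidean norm at most $1$, and that $A$ satisfies the $(F,q)$-lattice condition of order $k$. Then
$$\|Fx\|_2^q\le17\,k^{q/2-1}\|x\|_q^q\qquad\text{whenever }AFx=0.$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|x\|_q^q=k$. Keeping $A$ fixed, let $z$ be the random vector with independent entries $z_i\in\{\lfloor x_i\rfloor,\lfloor x_i\rfloor+1\}$ and $\E z=x$. The function $|\cdot|^q$ is concave between any two consecutive integers, so $\E|z_i|^q\le|x_i|^q$. By Markov's inequality, $z\in Z_k$ with probability at least $1/2$. On this event, \eqref{LC} and $AFx=0$ give
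\begin{equation}\label{tri}
\|Fx\|_2\le\|F(z-x)\|_2+\|Fz\|_2\le\|F(z-x)\|_2+t\,\|AF(z-x)\|_2.
\end{equation}

If $p_i$ is the fractional part of $x_i$, then
$$\operatorname{Var}z_i=p_i(1-p_i)\le\operatorname{dist}(x_i,\Z)\le\min\{1,|x_i|\}\le|x_i|^q.$$
Hence, by independence, every matrix $M$ with $d$ columns satisfies
$$\E\|M(z-x)\|_2^2=\sum_i\|Me_i\|_2^2\operatorname{Var}z_i\le k\max_i\|Me_i\|_2^2.$$
We have $\|Fe_i\|_2\le1$, and also $\|AFe_i\|_2\le t$ because $e_i\in Z_k$. So the right side of \eqref{tri} has mean at most $(1+t^2)\sqrt k$. It is nonnegative, and it is at least $\|Fx\|_2$ with probability at least $1/2$. Thus $\|Fx\|_2\le2(1+t^2)\sqrt k$. Take $q$-th powers and use $(2+2t^2)^q\le2(1+\e^2)<17$.
\end{proof}

The other step is the usual use of minimality; compare \cite{KT} for $q=1$ and \cite[Lemma 2.11]{LL}.

\begin{lemma}[Consequence of minimality]\label{cone}
Let $v,x\in\R^d$ satisfy $\|v+x\|_q\le\|v\|_q$ and
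\begin{equation}\label{spread}
4s^{1-q/2}\|x\|_2^q\le\|x\|_q^q.
\end{equation}
Then $\|x\|_2\le s^{1/2-1/q}\|v-v_{[s]}\|_q$.
\end{lemma}

\begin{proof}
Write $v_{[s]}=v_S$ with $|S|=s$. By the triangle inequality,
$$\|v_S\|_q^q+\|v_{S^c}\|_q^q\ge\|v+x\|_q^q\ge\|v_S\|_q^q-\|x_S\|_q^q+\|x_{S^c}\|_q^q-\|v_{S^c}\|_q^q.$$
Rearranging and applying H\"older's inequality on $S$, we get
$$\|x\|_q^q\le2\|x_S\|_q^q+2\|v_{S^c}\|_q^q\le2s^{1-q/2}\|x\|_2^q+2\|v_{S^c}\|_q^q.$$
Together with \eqref{spread}, this gives $s^{1-q/2}\|x\|_2^q\le\|v_{S^c}\|_q^q$.
\end{proof}

To prove Theorem \ref{det}, put $h=\hat f-f$, $v=D^*f$, $x=D^*h$ and $F=\sqrt{\cL}\,D^\dag$. The columns of $F$ have norm at most $1$, and \eqref{LC} is unaffected by rescaling $F$. Moreover $Fx=\sqrt{\cL}\,h\in\ker A$. The upper frame bound, Lemma \ref{round} and \eqref{k} give, in turn,
$$\|x\|_2^q\le\kappa^{q/2}\|Fx\|_2^q\le17\kappa^{q/2}k^{q/2-1}\|x\|_q^q=\tfrac14s^{q/2-1}\|x\|_q^q.$$
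This is \eqref{spread}. Since $\hat f$ is a minimizer and $f$ is feasible, $\|v+x\|_q\le\|v\|_q$. Lemma \ref{cone} now yields the second inequality in \eqref{err}. The first is the lower frame bound.\qed

\section{Compressed data separation via $l_q$ split analysis}
We turn to the proof of Theorem \ref{sep}. Take $\sigma^2=1/m$, $F=[D_1|D_2]$, and $k$ as in \eqref{k} with $\kappa=2$. The columns of $F$ have norm at most $1$. As $2^{q/(2-q)}\le2$, Lemma \ref{gauss} shows that \eqref{LC} holds with the required probability. Fix such an $A$, and put
$$h_j=\hat f_j-f_j,\qquad x=(D_1^*h_1,D_2^*h_2),\qquad v=(D_1^*f_1,D_2^*f_2).$$
Then $Fx=h_1+h_2\in\ker A$, $\|x\|_2^2=\|h_1\|_2^2+\|h_2\|_2^2$ and $\|v+x\|_q\le\|v\|_q$.

Suppose that \eqref{spread} fails. By H\"older's inequality,
$$\|x\|_1^{2-q}\le\|x\|_q^q\|x\|_2^{2-2q}\le4s^{1-q/2}\|x\|_2^{2-q},$$
so the coherence assumption gives $\mu\|x\|_1^2\le\|x\|_2^2$. Expanding $h_j=D_jD_j^*h_j$, we obtain
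$$2|\langle h_1,h_2\rangle|\le2\mu\|D_1^*h_1\|_1\|D_2^*h_2\|_1\le\tfrac12\mu\|x\|_1^2\le\tfrac12\|x\|_2^2.$$
Thus $\|x\|_2^2\le2\|Fx\|_2^2$, and Lemma \ref{round} gives
$$\|x\|_2^q\le17\cdot2^{q/2}k^{q/2-1}\|x\|_q^q=\tfrac14s^{q/2-1}\|x\|_q^q,$$
a contradiction. So \eqref{spread} holds, and by Lemma \ref{cone},
$$\|h_1\|_2+\|h_2\|_2\le\sqrt2\,\|x\|_2\le\sqrt2\,s^{1/2-1/q}\|v-v_{[s]}\|_q.$$
It remains to note that $\|v-v_{[s]}\|_q^q\le\sum_j\|D_j^*f_j-(D_j^*f_j)_{[s_j]}\|_q^q$.\qed

\section{Discussion}
We close by showing that the power of $\kappa$ in \eqref{m} is the right one. Take $s=1$, $n=d=2m$, $D=\operatorname{diag}(\sqrt\kappa,1,\dots,1)$ and $f=e_1$, and suppose that $2m<\kappa^{q/(2-q)}$. Let $P$ be the orthogonal projection onto the kernel of the Gaussian matrix $A$, and put $p=\|Pe_1\|_2^2$. The kernel and its orthogonal complement have the same distribution, so $p\ge1/2$ with probability at least $1/2$. In that case $g=e_1-Pe_1/p$ satisfies $Ag=Af$, $g_1=0$ and $\|g\|_2^2=1/p-1\le1$. Consequently
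$$\|D^*g\|_q^q=\|g\|_q^q\le(2m)^{1-q/2}<\kappa^{q/2}=\|D^*f\|_q^q,$$
and $f$ does not solve $(P_q)$, although $D^*f$ is $1$ sparse. We may take $m$ of order $\kappa^{q/(2-q)}$ as $\kappa\to\infty$, while $\log d=O(\log\kappa)$. Hence Theorem \ref{main} is false with any smaller exponent in \eqref{m}, whatever the constant $c_q$.

Our subject has been the two Gaussian recovery theorems of \cite{LL}. That paper also proves deterministic guarantees for noisy data under a restricted $q$-isometry hypothesis. Those are separate statements, which are neither used nor reproved here.

\end{document}
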